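\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\Orb{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Problem}

\begin{document}

\title[Iterated Monodromy Groups of Intermediate Growth]{Quadratic Polynomials with Iterated Monodromy\\ Groups of Intermediate Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Nekrashevych predicts intermediate growth for the iterated monodromy group of every non-renormalizable quadratic polynomial with a strictly preperiodic critical point, apart from $z^2-2$. It has been verified for a few individual polynomials. We prove it for all real parameters, and for a set of complex parameters of asymptotic density one. The proof classifies the words that survive repeated restriction without cancellation: they are assembled from a bounded number of tours of the Hubbard tree.
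\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

In 1968, Milnor asked whether the balls in a finitely generated group can grow faster than every polynomial and slower than every exponential. Grigorchuk found the first groups with this \emph{intermediate growth} in the early 1980s \cite{Gri84}. His groups act on a rooted tree, and his upper bound comes from cancellation: the restrictions of a word to the subtrees of a suitable level are, taken together, shorter than the word.

Complex dynamics supplies many groups acting on rooted trees. To each post-critically finite polynomial $f$, Nekrashevych attached an \emph{iterated monodromy group} $IMG(f)$ \cite{Nek05}. For $z^2-1$ this group has exponential growth \cite{GZ02}, while for $z^2+i$ Bux and P\'erez proved that the growth is intermediate \cite{BP06}. Their paper records a conjecture of Nekrashevych that the growth is intermediate whenever $f(z)=z^2+c$ is \emph{Misiurewicz}, that is, whenever its critical point is strictly preperiodic. One must leave out $z^2-2$, whose group is infinite dihedral. Tuning can also force exponential growth, so the conjecture is now stated for non-renormalizable polynomials (see \cite{DKRWZ}, \cite{HM18}).

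Dougherty, Kindelin, Reaves, Walker and Zakahi applied the method of Bux and P\'erez to two more kneading sequences \cite{DKRWZ}. That method requires a weighted word length and a case analysis tailored to each group, and these three examples are the only earlier cases of the conjecture known to us. In the other direction, Hlushchanka and Meyer gave a criterion for exponential growth which shows that the conjecture does not extend to higher degree \cite{HM18}.

Our main result proves the conjecture on the real line and for almost all complex parameters. Recall that a parameter ray with a strictly preperiodic angle $\theta$ lands at a Misiurewicz parameter, which we denote by $c(\theta)$.

\begin{theorem}
\label{thm:main}
The group $IMG(z^2+c)$ has intermediate growth
\begin{enumerate}
\item for every real, non-renormalizable Misiurewicz parameter $c\neq-2$, and
\item for $c=c(\theta)$, for a proportion of the angles
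\[\theta=\frac{j}{2^n(2^n-1)},\qquad 0\leq j<2^n(2^n-1),\]
that tends to $1$ as $n\to\infty$.
\end{enumerate}
For each of these groups there is a constant $C$ such that the ball of radius $N\geq3$ has at most $\exp(CN\log\log N/\log N)$ elements.
\end{theorem}

We do not prove the whole conjecture. Both parts follow from one criterion on the Hubbard tree, Theorem \ref{thm:criterion}, and some non-renormalizable polynomials fail it; $z^2+i$ itself is one of them.

Our argument has an analogue in Kelsey's work on obstructed topological polynomials \cite{Kel12}, which builds on \cite{BN06}. Kelsey certifies a Levy cycle by exhibiting a word that restriction merely permutes cyclically. He obtains such a word by arranging a kneading automaton so that the relevant states restrict in one common coordinate and no other coordinate interferes. In our setting, the obstruction to subexponential growth is again a word that restriction never shortens. We look for coordinates free of interference (our \emph{visible edges}), and use them to show that every such word is eventually cyclic. There are too few cyclic words to support exponential growth.

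Other ingredients also have precedents. The reduction of a growth problem to counting incompressible elements appears in \cite{BP06} and, in a general form, in work of Francoeur \cite{Fra20}. Bartholdi, Nekrashevych and Zheng bound growth by counting traversals of segments in linear Schreier graphs \cite{BNZ}, and our count of traversals of edges is in the same spirit. What is new here is the classification of the incompressible words in Section \ref{sec:taut}, and the verification of its hypothesis in Sections \ref{sec:real} and \ref{sec:proof}.

\section{Hubbard trees and tiles}
\label{sec:trees}

We begin with standard facts about Misiurewicz polynomials, for which see \cite{DH84}. Fix a Misiurewicz polynomial $f(z)=z^2+c$. Write $c_a=f^a(0)$, $v=c_1$ and $P=\{c_a : a\geq1\}$. The Julia set $J$ is a dendrite containing $0$, and $0\notin P$.

Let $\theta$ be the angle of an external ray landing at $v$. Cutting along this ray gives two continuous injective inverse branches $g_0,g_1:J\to J$. Their images cover $J$ and meet only at $0$. We number them so that $v\in g_1(J)$. The \emph{kneading sequence} $\nu=\nu_1\nu_2\ldots$ is defined by $c_a\in g_{\nu_a}(J)$. Thus $\nu_1=1$, and
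\begin{equation}
\label{eq:kneading}
\nu_a=1\iff 2^{a-1}\theta\bmod 1\in\left(\tfrac{\theta}{2},\tfrac{\theta+1}{2}\right).
\end{equation}

The \emph{Hubbard tree} $H$ is the smallest subtree of $J$ containing $P\cup\{0\}$. Its \emph{vertices} are the points of $P$ and the branch points. We have $f(H)\subset H$, and $f$ takes vertices to vertices. The point $v$ is an endpoint of $H$, and $0$ is interior to an edge. At each vertex $y$, the map $f$ sends the initial directions of the edges injectively to those at $f(y)$; we will speak of the image of an edge \emph{at $y$} in this sense. In particular, valence is constant along a periodic orbit of vertices.

The set $H_k=f^{-k}(H)$ is a tree containing $H$. We take its vertices to be the preimages of the vertices of $H$, so that $f^k$ maps each edge of $H_k$ homeomorphically onto an edge of $H$.

\begin{definition}
For a binary word $\omega=\omega_1\ldots\omega_k$, put $g_\omega=g_{\omega_1}\circ\cdots\circ g_{\omega_k}$. We call $g_\omega(H)$ a \emph{tile of level $k$}. A \emph{joint} of this tile is a point that it shares with another tile of level $k$.
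\end{definition}

The tiles of level $k$ cover $H_k$. Since $f$ is subhyperbolic, their diameters tend to zero uniformly as $k\to\infty$. Consequently, every arc in $H$ has a forward image with $0$ in its interior, for otherwise it would lie in a tile of every level.

\begin{lemma}
\label{lem:joints}
\begin{enumerate}
\item The joints of a tile $g_\omega(H)$ of level $k$ are the critical points of $f^k$ in it. They are the points $g_\omega(y)$ such that $g_{\omega'}(y)=v$ for some proper suffix $\omega'$ of $\omega$. The empty suffix gives the joint $g_\omega(v)$. Any other suffix gives at most one joint, and gives none unless it is a prefix of $\nu$.
\item If a periodic vertex lies in tiles of arbitrarily high level having at most $j$ joints, then its valence is at most $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from the injectivity of $g_0$ and $g_1$ and the fact that $g_0(u)=g_1(u')$ exactly when $u=u'=v$. For the second, a periodic point is not a joint. Once the tile is small enough, each edge at the vertex must leave the tile through a joint, and different edges use different joints.
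\end{proof}

\begin{definition}
We say that $f$ is \emph{mixing} if there is an $m$ such that $f^m(e)=H$ for every edge $e$ of $H$.
\end{definition}

Alsed\`a and Fagella \cite{AF00} studied the relation of this property to renormalization. We need only the following.

\begin{lemma}
\label{lem:mixing}
If $f$ is not mixing, there are an integer $r$ with $2\leq r\leq 2\#P$ and subtrees $X_i\subset H$, $i\in\Z/r$, with no edges in common, such that $f(X_i)=X_{i+1}$ and $0$ lies in $X_0$ only. In that case $\nu_a=\nu_{a+r}$ whenever $r\nmid a$.
\end{lemma}

\begin{proof}
Form the directed graph on the edges of $H$ with an arrow $e\to e'$ when $e'\subset f(e)$. Take a strongly connected component that no arrow leaves. Let $r$ be its period, and let $X_i$ be the union of the edges in its $i$th cyclic class. Then $f(X_i)=X_{i+1}$. For $e\subset X_i$ we have $f^{rj}(e)=X_i$ for all large $j$, so $X_i$ is connected. Some $X_i$ contains $0$, and only one does, since $0$ is interior to an edge. Call it $X_0$, so that $c_a\in X_a$.

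If $r=1$, then $X_0=H$ and $f$ is mixing. Otherwise each $X_a$ with $r\nmid a$ lies on one side of $0$, which gives the assertion about $\nu$. Finally, $H$ has fewer than $2\#P$ edges.
\end{proof}

\section{Walks and their restrictions}
\label{sec:walks}

Let $\Orb$ be the orbifold obtained from $\C$ by giving each point of $P$ weight two. Its fundamental group is the quotient of $\pi_1(\C\setminus P)$ by the squares of the loops around the punctures. Every local degree of every iterate of $f$ is $1$ or $2$. Hence a loop in $\C\setminus P$ which is null-homotopic in $\Orb$ lifts under $f^k$ to loops which are null-homotopic in $\Orb$. The group $G=IMG(f)$ is the quotient of $\pi_1(\Orb)$ by the kernel of its action on the tree of iterated preimages of a basepoint.

\begin{definition}
A \emph{walk} is a finite edge path in $H$ together with a \emph{label} in $\Z/2$ for each of its passages through a point of $P$. We write $|w|$ for the number of edges in a walk $w$, and $N_e(w)$ for the number of times it traverses the edge $e$, in either direction.
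\end{definition}

We regard a walk as a path in $\C\setminus P$ which makes a small detour at each passage through $P$. To read the label, fix a short slit at each $p\in P$ that meets $H$ only at $p$; the label is the parity of the number of crossings of this slit. A \emph{backtrack} is an edge followed by its reverse, with the turn made outside $P$ or with label $0$. A walk without backtracks is \emph{reduced}. Deleting backtracks leads to the unique reduced walk in a homotopy class of paths in $\Orb$.

Joining the ends of $w$ to the basepoint by paths chosen once and for all gives an element $[w]\in G$. Every element of word length at most $N$ is of the form $[w]$ with $|w|=O(N)$. If a walk is cut into two pieces, their classes determine its class up to a bounded number of possibilities.

A walk $w$ has $2^k$ lifts under $f^k$, and they run along $H_k$. In a lift, erase all excursions into $H_k\setminus H$ and all detours around points outside $P$. This does not change the homotopy class in $\Orb$, apart from moving the two ends onto $H$. We call the resulting path in $H$ a \emph{shadow} of $w$.

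\begin{definition}
The \emph{restrictions of level $k$} of $w$ are the $2^k$ walks obtained by reducing its shadows and discarding any incomplete edge of $H$ at either end.
\end{definition}

An element of $G$ is determined by its action on level $k$ and its restrictions there. The restrictions of $[w]$ differ from the classes of the restrictions of $w$ by factors from a finite set. Therefore:
\begin{equation}
\label{eq:determine}
\parbox{0.82\textwidth}{for fixed $k$, the classes of the restrictions of level $k$ determine $[w]$ up to a bounded number of possibilities.}
\end{equation}

\begin{definition}
A \emph{fold of depth $K$} in $w$ is a subwalk having a lift under $f^K$ that begins with an edge $\varepsilon$ of $H_K$ contained in $H$, ends with the reverse of $\varepsilon$, and is null-homotopic in $\Orb$. We call $\varepsilon$ the \emph{type} of the fold. A walk with no fold of depth $K$ is \emph{$K$-taut}.
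\end{definition}

Equivalently, $w$ is $K$-taut when its shadows of level $K$ are already reduced. For the rest of this section and the next, we assume that $f$ is mixing, with exponent $m$.

\begin{lemma}
\label{lem:loss}
If $w$ contains $d\geq0$ disjoint folds of depth $K$ and of the same type, then its restrictions of level $K+m$ have total length at most $|w|-2d$.
\end{lemma}

\begin{proof}
Let $N'_e$ be the total number of traversals of $e$ by these restrictions. For any edge $e'$ of $H$, mixing provides an edge $\varepsilon'\subset e$ of $H_{K+m}$ lying over $e'$. The lifts of $w$ together cross $\varepsilon'$ exactly $N_{e'}(w)$ times. Thus
\[N'_e\leq N_{e'}(w)\qquad\text{for all edges } e,e'.\]

Now let $\varepsilon$ be the type of the folds and let $e=f^K(\varepsilon)$. Choose an edge $\varepsilon'\subset e$ of $H_{K+m}$ with $f^m(\varepsilon')=\varepsilon$. Each of the $d$ folds has a null-homotopic lift beginning with $\varepsilon'$ and ending with its reverse. Deleting these from the lifts of $w$ removes at least $2d$ crossings of $\varepsilon'$, so $N'_e\leq N_e(w)-2d$. Add to this the inequalities $N'_{e'}\leq N_{e'}(w)$ for the other edges.
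\end{proof}

\begin{lemma}
\label{lem:taut}
Let $w$ be $K$-taut.
\begin{enumerate}
\item It is $k$-taut for all $k\leq K$. If $K\geq1$, its two restrictions of level one are $(K-1)$-taut.
\item If $K\geq m$, then $|N_{e'}(u)-N_{e''}(u)|\leq2^{m+1}$ for every subwalk $u$ and all edges $e',e''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f(H)=H$, a fold of depth $k$ can be lifted once more to a fold of depth $k+1$. A subwalk $u'$ of a restriction is the shadow of a lift of a subwalk $u$ of $w$, where the lift begins and ends inside the first and last edges of $u'$. The lift and $u'$ are homotopic in $\Orb$. So if $u'$ is a fold of depth $K-1$, then $u$ is a fold of depth $K$. This proves (1).

For (2), choose two edges of $H_m$ lying over $e'$ and $e''$ inside a single edge $e$ of $H$. Each of the $2^m$ shadows of $u$ is reduced, so it traverses $e$ completely whenever it enters $e$, except possibly at its two ends. Its numbers of crossings of the two small edges therefore differ by at most $2$.
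\end{proof}

\section{The classification of taut walks}
\label{sec:taut}

\begin{definition}
\label{def:visible}
An edge $e$ of $H$ is \emph{visible} if there are an interior point $y$ of $e$ and a nonempty word $\omega$ such that
\begin{enumerate}
\item $g_\omega([v,y])$ lies in the interior of an edge of $H$, and
\item $g_\omega(v)$ is the only joint of $g_\omega(H)$ in $g_\omega(C_y)$, where $C_y$ is the component of $H\setminus\{y\}$ containing $v$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:criterion}
Suppose that $f$ is mixing, and that every edge at a periodic vertex of valence at least two is visible. Then the ball of radius $N\geq3$ in $IMG(f)$ has at most $\exp(CN\log\log N/\log N)$ elements. If $c\neq-2$, the growth is intermediate.
\end{theorem}

We assume these hypotheses throughout the section. A \emph{round} of a walk is a subwalk between two consecutive visits to $v$.

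\begin{lemma}
\label{lem:round}
If $e$ is visible and $K$ is large, then every round of a $K$-taut walk traverses $e$.
\end{lemma}

\begin{proof}
Take $y$ and $\omega$ as in Definition \ref{def:visible}. The set $g_\omega(C_y)\cap H$ is connected and contains $g_\omega([v,y))$. This arc lies inside an edge of $H$, so the intersection could extend beyond it only through one of its ends. But $g_\omega(v)$ is an endpoint of the tile, and $y\notin C_y$. Hence the intersection equals $g_\omega([v,y))$, and $g_\omega(C_y)$ contains no point of $P$.

A round that misses $e$ stays in $C_y$. Its lift starting along $g_\omega([v,y])$ meets no critical point before it ends, so it stays in $g_\omega(C_y)$ whatever the labels are. This lift is null-homotopic, begins with an edge contained in $H$, and ends with the reverse of that edge. The round is therefore a fold of depth $|\omega|$.
\end{proof}

\begin{definition}
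Choose a cyclic order on the edges at each vertex of $H$. The associated \emph{tour} is the bi-infinite edge path that always leaves a vertex by the successor of the edge on which it arrived.
\end{definition}

There are finitely many tours. Each is periodic, and in one period it traverses every edge once in each direction. The cyclic orders need not be those of the plane.

We say that the walks in a family have some property \emph{piecewise} if each of them, after the removal of a bounded number of edges, falls into subwalks with that property. The bound must be uniform over the family. A \emph{$k$-fold restriction} is the result of taking a restriction of level one $k$ times.

\begin{proposition}
\label{prop:tours}
There is a $k$ such that, for all large $K$, the $k$-fold restrictions of $K$-taut walks piecewise follow tours.
\end{proposition}

\begin{proof}
Call a round \emph{regular} if it traverses every visible edge exactly twice. Each round traverses the edge at $v$ exactly twice, and each visible edge at least twice by Lemma \ref{lem:round}. By Lemma \ref{lem:taut}(2), only boundedly many rounds of a sufficiently taut walk are irregular. The same lemma bounds the length of any round, and of the portions before the first and after the last visit to $v$. So sufficiently taut walks are piecewise made of regular rounds. By Lemma \ref{lem:taut}(1), we may cut into such pieces again after each of any fixed number of restrictions, and we do so without further comment.

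The \emph{exit sequence} of a walk at a vertex lists the edges by which the walk leaves that vertex. Since $H$ is a tree, the walk always comes back by the edge on which it last left. Call an exit sequence \emph{cyclic} if it runs periodically through all the edges at the vertex, each once per period. We must show that all exit sequences eventually become cyclic.

\smallskip
\emph{Step 1: the effect of one restriction.} Let $w$ be a taut walk made of rounds, let $y$ be a vertex, and put $z=f(y)$. Then $z\neq v$; let $e_z$ be the edge at $z$ pointing toward $v$. The exit sequence at $z$ splits into \emph{blocks}, each ending with its only occurrence of $e_z$, and every round contributes a whole number of blocks.

Since $w$ is reduced, each of its passages through $v$ has label $1$. So a lift of $w$ crosses $0$ at the end of every round, and it lies on the same side of $0$ as $y$ during alternate rounds. Up to bounded changes at the ends, this gives the following rule.
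\begin{itemize}
\item[(R)] The exit sequence of a restriction at $y$ is obtained from the exit sequence of $w$ at $z$ by keeping the blocks of alternate rounds, and then keeping only the edges that are images of edges at $y$.
\end{itemize}
In particular, a cyclic exit sequence at $f(y)$ produces a cyclic exit sequence at $y$. Every vertex is eventually periodic, so it suffices to treat periodic vertices. At endpoints there is nothing to prove.

\smallskip
\emph{Step 2: pivots.} Let $y$ be periodic of valence at least two, and let $z=f(y)$. Call an edge $e$ at $z$ a \emph{pivot} if every other edge at $z$ occurs exactly once between any two consecutive occurrences of $e$ in the exit sequence.

All edges at $z$ are visible. So in a walk made of regular rounds, each block lists every edge at $z$ exactly once. It follows that $e$ is a pivot if and only if the set of edges preceding $e$ is the same in every block. In particular, $e_z$ is a pivot. The edges at $y$ correspond bijectively to those at $z$, so by (R), an edge at $y$ whose image is a pivot of $w$ is a pivot of both restrictions.

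Consequently, after $j$ restrictions, an edge at $y$ is a pivot provided that its image at $f^i(y)$ points toward $v$ for some $i\leq j$.

\smallskip
\emph{Step 3: all but one of the edges become pivots.} Take two distinct edges at $y$ and a short arc through $y$ inside their union. Let $i$ be least such that the image of this arc under $f^i$ has $0$ in its interior. Then $f^i$ is injective on the arc, so the image at $f^i(y)$ of one of the two edges points toward $0$. Its image at $f^{i+1}(y)$ points toward $v$.

Thus, after a fixed number of restrictions, at most one edge at $y$ fails to be a pivot. A pivot occupies the same position in every block. Hence all blocks are equal, and the exit sequence is cyclic.
\end{proof}

A tour determines the edges of a walk but not its labels. At an interior point of $H$, the labels could still carry a linear amount of information. We show next that they do not.

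\begin{proposition}
\label{prop:labels}
For large $K$, the $K$-taut walks of length at most $L$ that follow a tour represent $O(L+1)$ elements of $G$.
\end{proposition}

\begin{proof}
There are $O(L+1)$ underlying edge paths, so we fix one, a segment of a tour $\tau$.

Each passage of a taut walk through a point $f(y)$, with $y\in P$, contributes to exactly one passage through $y$ of one of its two shadows. The label of the latter passage is the sum of the labels that contribute to it, plus a correction which accounts for the slits and depends only on the underlying path. Choose $k_0$ such that $f^{k_0}(P)$ is the periodic cycle of $P$. Then the $k_0$-fold restrictions are determined by the underlying path and the labels on this cycle. By \eqref{eq:determine}, it suffices to bound the number of possible sequences of labels at each periodic point $p\in P$.

Rule (R) makes sense for $\tau$ itself, with lifts that cross $0$ at every visit to $v$. It defines $k$-fold restrictions of $\tau$ for all $k$, and these are again tours. Suppose that $f^k(v)=p$. A \emph{cluster of depth $k$} is the set of all passages of $\tau$ through $p$ that contribute to one passage through $v$ of one $k$-fold restriction. Clusters have three properties.
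\begin{enumerate}
\item[(a)] The clusters of depth $k$ partition the passages through $p$ into sets of bounded diameter, and translation by a period of $\tau$ permutes them.
\item[(b)] In a $k$-taut walk, the sum of the labels over a cluster of depth $k$ is determined by the underlying path, except within a bounded distance of the ends. Indeed, the resulting passage through $v$ must have label $1$.
\item[(c)] Two given passages lie in different clusters of depth $k$ once $k$ is large.
\end{enumerate}
To see (c), suppose that the two passages share a cluster of depth $k>k_0$. After $k-k_0$ restrictions they are passages of a single tour through the periodic point $f^{k_0}(v)$. They are still distinct, because valence is constant on the cycle and so (R) deletes no edges there. At least one edge of $H$ therefore separates them. Their distance along $\tau$ is at least the number of edges of $H_{k-k_0}$ in that edge, and this tends to infinity with $k$.

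Let $\rho$ be the number of passages through $p$ in one period, and let $R=\F_2[t,t^{-1}]$. Identify finite sets of passages with elements of $R^\rho$, where $t$ is translation by a period. Let $M$ be the submodule generated by the clusters of all depths. If $M$ had rank less than $\rho$, there would be a nonzero $a\in R^\rho$ with
\[\sum_{j=1}^\rho a_j(t^{-1})\mu_j(t)=0\qquad\text{for all }\mu\in M.\]
Taking constant terms, $a$ would be a nonempty finite set of passages meeting every cluster in an even number of elements. This contradicts (a) and (c).

Hence $QR^\rho\subset M$ for some nonzero $Q\in R$. The module $QR^\rho$ is finitely generated, so the clusters of depth at most some $K$ suffice for this inclusion. Now take two $K$-taut walks with our underlying path, and subtract their labels at $p$. This gives $\rho$ sequences in $\F_2$. By (b), each of them satisfies the linear recurrence with coefficients $Q$, except within a bounded distance of the ends. There are only boundedly many such sequences.
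\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Propositions \ref{prop:tours} and \ref{prop:labels}, together with \eqref{eq:determine} and Lemma \ref{lem:taut}(1), we may fix $K$ and $A$ such that
\begin{equation}
\label{eq:poly}
\#\{[u] : u\text{ is $K$-taut and }|u|\leq L\}\leq A(L+1)^A\qquad\text{for all }L.
\end{equation}
Let $T$ be the number of edges of $H_K$.

Given any walk, repeatedly remove the shortest initial segment that contains a fold of depth $K$. If this can be done $d$ times, then the walk contains $d$ disjoint folds, and it consists of $d+1$ $K$-taut pieces separated by single edges. At least $d/T$ of the folds have the same type.

Now let $|w|\leq N$, with $N$ large. Let generation $0$ consist of $w$, and let generation $j+1$ consist of all restrictions of level $K+m$ of the walks in generation $j$. Let $\Lambda_j$ be the total length of generation $j$, and let $d_j$ be the sum of the numbers $d$ over it. Lemma \ref{lem:loss} gives
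\[\Lambda_{j+1}\leq\Lambda_j-2d_j/T.\]
Put $j_0=\lfloor\log_2N/(2K+2m)\rfloor$. For some $j<j_0$ we have $d_j\leq TN/(2j_0)$. Generations $0$ through $j$ contain $O(\sqrt N)$ walks in all. So generation $j$ is made of at most $D=O(N/\log N)$ taut pieces, of total length at most $N$. We may take $D$ comparable to $N/\log N$.

By \eqref{eq:determine}, the ordered list of the classes of these pieces determines $[w]$ up to $e^{O(D)}$ possibilities. There are at most $e^{O(D)}\binom{N+D}{D}$ choices for the lengths $L_i$ of the pieces. Given the lengths, \eqref{eq:poly} leaves at most
\[\prod_iA(L_i+1)^A\leq A^D(1+N/D)^{AD}\]
choices for the classes. The total is $\exp(O(D\log(N/D)))=\exp(O(N\log\log N/\log N))$.

For the lower bound, Bartholdi and Nekrashevych showed that the iterated monodromy group of a Misiurewicz polynomial $z^2+c$ with $c\neq-2$ is weakly branch \cite{BN08}. A weakly branch group satisfies no law \cite{Abe05}, so it is not virtually nilpotent. By Gromov's theorem \cite{Gro81}, its growth is not polynomial.
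\end{proof}

\section{The real example}
\label{sec:real}

For a real Misiurewicz parameter, the Hubbard tree is the interval $H=[c_1,c_2]$, with $c_1<0<c_2$, and its vertices are the points of $P$. On $H$ the inverse branches are $g_0(x)=\sqrt{x-c}$ and $g_1(x)=-\sqrt{x-c}$.

\begin{proposition}
\label{prop:real}
If $c$ is real and $f$ is not renormalizable, then $f$ is mixing and every edge of $H$ is visible.
\end{proposition}

\begin{proof}
If $f$ were not mixing, Lemma \ref{lem:mixing} would give a cycle of $r\geq2$ intervals with disjoint interiors, one of them a neighborhood of $0$. This is a renormalization.

For visibility, it is enough to find a tile $g_\omega(H)$ in the interior of an edge such that no interior point of $H$ is sent to a joint. By Lemma \ref{lem:joints}, the second condition holds if $g_{\omega'}$ maps $(c_1,c_2)$ into itself for every suffix $\omega'$ of $\omega$.

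The branch $g_1$ maps $(c_1,c_2)$ onto $(c_1,0)$. So the tiles $g_1^k(H)$ are nested, and they shrink to a fixed point $\alpha\in(c_1,0)$. If $\alpha\notin P$, take $\omega=1^k$ with $k$ large.

If $\alpha\in P$, the critical orbit reaches $\alpha$ by way of $-\alpha$, so $-\alpha\in P$. We cannot have $-\alpha=c_2$, since then $f$ would exchange $[c_1,\alpha]$ and $[\alpha,c_2]$ and would not be mixing. Thus $-\alpha\in(c_1,c_2)$. The points $g_1^j(-\alpha)$ are distinct, so one of them lies outside $P$. For this $j$ and large $k$, the word $\omega=1^j01^k$ has both properties.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

For complex parameters we read visibility from the kneading sequence. A word is \emph{unbordered} if no nonempty proper suffix of it is also a prefix. This condition plays the role of the non-interference conditions on labels in \cite{Kel12}.

\begin{lemma}
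\label{lem:unbordered}
Let $p\in P$, and suppose that there are arbitrarily large $a$ with $c_a=p$ and $\nu_1\ldots\nu_{a-1}$ unbordered. Then every edge of the arc $[v,p]$ is visible, and the periodic points of $P$ are endpoints of $H$.
\end{lemma}

\begin{proof}
Put $\omega=0\nu_1\ldots\nu_{a-1}$. By Lemma \ref{lem:joints}, the only joints of $g_\omega(H)$ are $g_\omega(v)$ and $g_\omega(p)=0$. This is the only tile of its level that contains $0$ and lies in $g_0(J)$, so the edge of $H$ through $0$ enters it. For large $a$ the tile is too small to reach the end of that edge, and the edge must leave it through $g_\omega(v)$. Thus $g_\omega([v,p])$ lies in the interior of the edge. Both conditions of Definition \ref{def:visible} now hold for every $y$ interior to an edge of $[v,p]$.

Next let $\omega'$ be a long suffix of $\nu_1\ldots\nu_{a-1}$ lying in the periodic part, of length divisible by the period of $p$. The tile $g_{\omega'}(H)$ contains $p$ and has only one joint. By Lemma \ref{lem:joints}(2), $p$ is an endpoint, and hence so is every point of its cycle.
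\end{proof}

We also need a known fact about periodic branch points.

\begin{lemma}
\label{lem:wake}
Suppose that $q\geq3$ rays land at each point of a periodic orbit of period $r$. Then these rays have period $qr$, and the orbit contains a point $z$ such that $f^{i-1}(z)\in g_{\nu_i}(J)$ for $1\leq i\leq(q-2)r$.
\end{lemma}

\begin{proof}
By the theory of orbit portraits \cite{Mil00}, the rays have period $qr$, and some point $z$ of the orbit has a sector containing $v$ whose bounding angles are those of a subwake, with denominator $q$, of a hyperbolic component of period $r$. If the wake of that component has angular width $W\leq1$, the subwake has width $W(2^r-1)^2/(2^{qr}-1)$ \cite{Sch17}, which is less than $2^{-(q-2)r}$. A sector of width less than $1/2$ avoids $0$ and maps homeomorphically onto a sector of twice the width \cite{Mil00}. So the arc from $f^{i-1}(z)$ to $c_i$ avoids $0$ for $i\leq(q-2)r$.
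\end{proof}

\begin{main}
The group $IMG(z^2+c)$ has intermediate growth
\begin{enumerate}
\item for every real, non-renormalizable Misiurewicz parameter $c\neq-2$, and
\item for $c=c(\theta)$, for a proportion of the angles $\theta=j/(2^n(2^n-1))$ in $[0,1)$ that tends to $1$ as $n\to\infty$.
\end{enumerate}
For each of these groups there is a constant $C$ such that the ball of radius $N\geq3$ has at most $\exp(CN\log\log N/\log N)$ elements.
\end{main}

\begin{proof}
Part (1) follows from Proposition \ref{prop:real} and Theorem \ref{thm:criterion}.

For (2), write $\theta=0.b_1b_2\ldots$ in binary, where $b_1,\ldots,b_{2n}$ are independent fair bits and $b_{i+n}=b_i$ for $i>n$. We may ignore the events that the repeating block is $1^n$, that $\theta$ is periodic, and that $\theta=1/2$, since their total probability is $O(2^{-n})$. Put $\theta_i=0.b_ib_{i+1}\ldots$, which is the angle of a ray landing at $c_i$. Then \eqref{eq:kneading} becomes
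\begin{equation}
\label{eq:bits}
\nu_i\equiv b_i+\mathbf 1[\theta_{i+1}>\theta]\pmod2.
\end{equation}
By induction on $L$, we have $\nu_i\ldots\nu_{i+L-1}=0^L$ if and only if
\begin{equation}
\label{eq:runs}
\bigl(b_i\ldots b_{i+L-1}=0^L\text{ and }\theta_{i+L}<\theta\bigr)\quad\text{or}\quad\bigl(b_i\ldots b_{i+L-1}=1^L\text{ and }\theta_{i+L}>\theta\bigr).
\end{equation}

\smallskip
\emph{Step 1: four likely events.} Fix a large power of two $R$. A \emph{scale} is a power of two $s$ with $R\leq s\leq n$. Let $s^*>n/2$ be the largest scale. Put $L_s=\lfloor\frac13\log_2s\rfloor$ and $\ell_s=\lfloor s^{1/6}\rfloor$, and write $L^*,\ell^*$ for their values at $s^*$. Consider the following conditions.
\begin{enumerate}
\item[(A)] At every scale, every word of length $2L_s$ occurs in $b_{s/2+1}\ldots b_s$.
\item[(B)] At every scale, $b_1\ldots b_{\ell_s}$ contains no run of $L_s$ equal bits.
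\item[(C)] At every scale, $\nu_{d+1}\ldots\nu_{d+\ell_s}\neq\nu_1\ldots\nu_{\ell_s}$ for $1\leq d\leq8s$.
\item[(D)] Every word of length $2L^*$ occurs in $b_{n+1}\ldots b_{2n}$.
\end{enumerate}
Using disjoint blocks of length $2L_s$, we see that (A) fails at scale $s$ with probability at most $s^{2/3}(1-s^{-2/3})^{\lfloor s/(4L_s)\rfloor}$. The same bound at $s^*$ applies to (D). Condition (B) fails at scale $s$ with probability at most $2\ell_s2^{-L_s}=O(s^{-1/6})$.

For (C), fix $s$ and $d$, and let $h=\lfloor\ell_s/2\rfloor$. Define $\nu'_i$ as in \eqref{eq:bits}, but comparing only the first $h$ digits of $\theta_{i+1}$ and $\theta$. Then $\nu'_i=\nu_i$ unless $b_{i+1}\ldots b_{i+h}=b_1\ldots b_h$. For each $i\geq1$ this exception has probability $2^{-h}$, as one sees by revealing $b_h,\ldots,b_1$ last and in that order. Next, condition on all bits except $b_{2h},\ldots,b_{h+1}$, and reveal these in that order. Just before $b_i$ is revealed, $\nu'_{i+d}$ is known and $\nu'_i$ is a fair bit. So $\nu'_i=\nu'_{i+d}$ holds for all $h<i\leq2h$ with probability $2^{-h}$. Altogether, (C) fails at scale $s$ with probability at most $8s(2h+1)2^{-h}$.

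Summing over the scales, all four conditions hold with probability $1-O(R^{-1/6})$. Since $R$ is arbitrary, it suffices to show that they imply the hypotheses of Theorem \ref{thm:criterion} when $n$ is large in terms of $R$.

We record two consequences. If the closed dyadic interval of a binary word $U$ misses $\theta$, then \eqref{eq:runs} shows that one of the words $0^LU$ and $1^LU$, wherever it occurs in the bits, forces $\nu$ to vanish at its first $L$ places. Taking $U=00$ or $U=11$ and using (A), we get:
\begin{enumerate}
\item[(E)] At every scale there is an $i\in(s/2,s]$ such that $\nu_1\ldots\nu_i$ ends in $0^{L_s}$.
\end{enumerate}
By (B) and \eqref{eq:runs}, the word $\nu_1\ldots\nu_{\ell_s}$ does not contain $0^{L_s}$. Since $\nu_1=1$, we get:
\begin{enumerate}
\item[(F)] If a word ends in $0^{L_s}$, then none of its suffixes of length between $1$ and $\ell_s$ is a prefix of $\nu$.
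\end{enumerate}
Note also that $\#P\leq2n$, and that for every $r$ with $R\leq r\leq4n$ there is a scale $s$ with $s\leq r<8s$.

\smallskip
\emph{Step 2: $f$ is mixing.} Otherwise take $r\leq4n$ from Lemma \ref{lem:mixing}. If $r\geq R$, choose a scale with $s\leq r<8s$. Then $\nu_i=\nu_{i+r}$ for $i\leq\ell_s<r$, contrary to (C). If $r<R$, then $\nu_{1+jr}=1$ for all $j$, contrary to (E) once $L^*\geq R$.

\smallskip
\emph{Step 3: every periodic branch point of $H$ has ray period less than $4R$.} Consider a cycle of branch points. Its period $r$ is at most $2n$, and $q\geq3$ rays land at each of its points. Let $z$ be the point given by Lemma \ref{lem:wake}. The itinerary of $z$ is $(\nu_1\ldots\nu_r)^\infty$.

Suppose that $r\geq R$. Choose a scale with $s\leq r<8s$, and take $i$ from (E), so that $\ell_s<i\leq r$. For every $j$, the tile of the word
\[\omega=(\nu_1\ldots\nu_r)^j\,\nu_1\ldots\nu_i\]
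contains $z$. Suppose that $\nu_1\ldots\nu_\lambda$ is a suffix of $\omega$, with $\lambda\geq1$. By (F), $\lambda>\ell_s$. If $\lambda<i$, then (C) fails for $d=i-\lambda$. If $\lambda>i$, then $\nu_1\ldots\nu_{\ell_s}$ reappears in $\nu_1\ldots\nu_\lambda$ after a shift by $\lambda-i$. The latter word has period $r$, so we may reduce the shift to some $d\in[1,r]$, and (C) fails again. Hence $\lambda=i$. By Lemma \ref{lem:joints}, these tiles have at most two joints and $z$ has valence at most two, a contradiction.

So $r<R$. Lemma \ref{lem:wake} gives $\nu_i=\nu_{i+r}$ for $i\leq(q-3)r$, and (C) at scale $R$ then gives $(q-3)r<\ell_R<R$. Therefore $qr<4R$.

\smallskip
\emph{Step 4: visibility.} Let $z$ be a periodic branch point of $H$, and let $e$ be an edge at $z$. This edge lies in a sector bounded by two rays of period less than $4R$, so the sector has angular width greater than $2^{-4R}$. There is a word $U$ of length $4R+3$ whose closed dyadic interval lies in the open interval of angles of this sector and misses $\theta$. Assume that $L^*\geq4R+3$. By (D) and \eqref{eq:runs}, there is an $a>n+L^*$ such that $\theta_a$ begins with $U$ and $\nu_1\ldots\nu_{a-1}$ ends in $0^{L^*}$. Both properties persist when we increase $a$ by a multiple of $n$, and this does not change $p=c_a$. The point $p$ lies in the sector, so the arc $[z,p]$ begins with $e$.

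All these words $\nu_1\ldots\nu_{a-1}$ are unbordered. Indeed, by (F), a nonempty proper suffix which is also a prefix has length greater than $\ell^*$. So $\nu_1\ldots\nu_{\ell^*}$ would reappear in $\nu$ after a positive shift. By periodicity we could reduce the shift to at most $2n$, contrary to (C).

By Lemma \ref{lem:unbordered}, all edges of $[v,p]$ are visible. If $e$ points away from $v$, this arc contains both $e$ and the edge at $z$ pointing toward $v$. Hence every edge at $z$ is visible.

Finally, run the same construction with $U=00$ or $U=11$. Lemma \ref{lem:unbordered} shows that the periodic points of $P$ are endpoints. So the only periodic vertices of valence at least two are the branch points, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Open problems}
\label{sec:open}

Visibility was used only to make the exit sequences at periodic vertices cyclic. For an arbitrary mixing polynomial, Lemma \ref{lem:taut} shows that the edges at such a vertex are used equally often up to a bounded error, but we do not control their order. For subexponential growth, a subexponential bound in \eqref{eq:poly} would suffice.

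\begin{open}
Does $IMG(f)$ have subexponential growth for every mixing Misiurewicz polynomial $z^2+c$?
\end{open}

Our estimate uses the cancellation in a single generation of restrictions, and it may be far from the truth.

\begin{open}
Do the groups of Theorem \ref{thm:main} have growth at most $\exp(N^\beta)$ for some $\beta<1$? If so, how does the best exponent depend on the Hubbard tree?
\end{open}

Without mixing, a taut walk may visit different parts of the tree at different rates, and the proof of Lemma \ref{lem:taut}(2) breaks down.

\begin{open}
Which renormalizable Misiurewicz polynomials, if any, have iterated monodromy groups of intermediate growth?
\end{open}

\end{document}
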